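\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bdd}{\partial}
\newcommand{\Int}{\operatorname{Int}}

\title{Closed essential surfaces from a few columns of a plat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Wu's theorem on closed essential surfaces in the complements
of $2n$-plats. Two crossings at the ends of the odd rows suffice in
place of three, with one necessary exception. The hypotheses can also
be made local: four consecutive twisted columns force a closed
essential surface, whatever the rest of the diagram may be. We give
applications to Dehn surgery.
\end{abstract}

\maketitle

Every link $L$ in $S^3$ is the plat closure of a braid on $2n$ strands,
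arranged in an odd number $m$ of rows of boxes. The box $(i,j)$ holds
$a_{ij}$ half twists. It lies on the strands $2j,2j+1$ if $i$ is odd
($1\le j\le n-1$), and on the strands $2j-1,2j$ if $i$ is even
($1\le j\le n$). For $n\ge3$ and $m\ge5$, Finkelstein and Moriah
\cite{FM1} found essential planar surfaces in $E(L)=S^3-\Int N(L)$ when
all $|a_{ij}|\ge2$. For knots they deduced that there are closed
essential surfaces, which survive all surgeries outside a possible ray
of coefficients. When all $|a_{ij}|\ge3$ they showed that the planar
surfaces can be tubed to closed essential ones \cite{FM2}. Wu \cite{Wu}
reached the last conclusion assuming only that $n\ge3$, that
$|a_{ij}|\ge3$ at the ends of the odd rows, and that $a_{ij}\ne0$ away
from the ends of the rows. His is the strongest result of this kind
that we know; see \cite{LMPP} for a recent application.

We weaken Wu's hypotheses in two ways. First, $3$ is replaced by $2$.
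Then the tubes have to be chosen with care, and one configuration,
which occurs in the Borromean rings, has to be excluded. Second, the
twisted boxes need not be at the ends of the rows. It is enough to
control a vertical strip of the diagram four columns wide, and the
coefficients outside the strip may be arbitrary, zero included. For
plats with all $|a_{ij}|\ge2$ we determine exactly which of the tubed
surfaces of \cite{FM2,Wu} are essential, and show that if $L$ is a knot
then every nontrivial surgery is Haken.

To state the results we need some notation. Throughout, $m=2k-1\ge3$.
The \emph{column} $C_j$ consists of the $k$ boxes $(i,j)$ with $i$ odd.
For $0\le p<q\le n$, let $L[p,q]$ be the plat formed by the strands
$2p+1,\dots,2q$ and the boxes both of whose strands are among these.
Thus $L[p,q]$ is the part of the diagram strictly between $C_p$ and
$C_q$, and $L[p,p+1]$ is a trivial knot. Knots count as nonsplit links.
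For $1\le p<q\le n-1$, call $(p,q)$ a \emph{twisted pair} if
$|a_{ij}|\ge2$ for the boxes of $C_p$ and $C_q$, and $a_{ij}\ne0$ for
all boxes between these two columns.

As in \cite{Wu}, take an arc which descends through the diagram, avoids
the boxes, meets $L$ in $m+1=2k$ points, and has at least one box of
every row on each side. Closing it up outside the diagram and capping
off above and below the plane gives an \emph{allowable sphere}
$S=S(b_1,\dots,b_m)$, where $b_i$ counts the boxes of row $i$ on its
left. The surface $P=S\cap E(L)$ divides $E(L)$ into a left part $X$
and a right part $X'$. A \emph{tubing} of $P$ is a closed surface
obtained by repeating the following step: join two boundary curves
which are adjacent on $\bdd N(L)$ by the annulus between them, and push
this annulus into $\Int E(L)$. The annuli may be nested. Every tubing
has genus $k\ge2$. Using the $k$ annuli on the left of $P$ gives a
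tubing $F=F(b_1,\dots,b_m)$, and using those on the right gives $F'$. A
closed surface is \emph{essential} if it has positive genus, is
incompressible, and is not boundary parallel.

Suppose that $(s,t)$ is a twisted pair and that $S$ lies between $C_s$
and $C_t$, that is, $s\le b_i<t$ for all odd $i$. The arcs into which
$S$ cuts $L$ are called \emph{strings}. A box with even coefficient has
a \emph{left strand}, joining its two left ends, and a \emph{right
strand}. A string on the left of $S$ is \emph{loose} if it contains the
right strand of a box of $C_s$ with coefficient $\pm2$, and otherwise
passes only through boxes with coefficient $\pm1$. Loose strings on the
right of $S$ are defined in the same way, using left strands in $C_t$.

\begin{theorem}\label{main}
Let $(s,t)$ be a twisted pair, and suppose that
\begin{itemize}
\item[(i)] $L[0,s]$ is nonsplit or $(s-1,s)$ is a twisted pair, and
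\item[(ii)] $L[t,n]$ is nonsplit or $(t,t+1)$ is a twisted pair.
\end{itemize}
Let $S$ be an allowable sphere between $C_s$ and $C_t$. Then $P$ is
incompressible in $E(L)$, and the following hold.
\begin{itemize}
\item[(1)] If no string on the left of $S$ is loose, then $F$ is
essential. If no string on the right is loose, then $F'$ is essential.
\item[(2)] If no component of $L$ is a union of loose strings, then
some tubing of $P$ is essential.
\item[(3)] If $L[0,s]$ and $L[t,n]$ are nonsplit, then $E(L)$ is
irreducible.
\end{itemize}
\end{theorem}

\begin{corollary}\label{four}
Suppose that $|a_{ij}|\ge2$ in four consecutive columns, and that
$a_{ij}\ne0$ for the boxes between them. Then $E(L)$ contains a closed
essential surface, for all values of the other coefficients.
\end{corollary}

\begin{corollary}\label{exact}
Suppose that $n\ge3$, and that $|a_{ij}|\ge2$ except possibly at the
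ends of the even rows. Then $F(b_1,\dots,b_m)$ is essential if and only
if each odd row $i$ with $|a_{i1}|=2$ is adjacent to a row $i'$ with
$b_{i'}\ge2$. In particular $F(1,2,1,\dots,2,1)$ is always essential.
\end{corollary}

Given a slope on each component of $L$, write $r$ for the list of
slopes and $L(r)$ for the surgered manifold. We call $r$ \emph{totally
nontrivial} if none of the slopes is a meridian. A column is
\emph{even} if all its coefficients are even.

\begin{theorem}\label{surgery}
In each of the following cases, $L(r)$ is Haken for every totally
nontrivial $r$.
\begin{itemize}
\item[(1)] $L$ is a knot as in Theorem~\ref{main}, and no string on the
left of $S$ is loose. This includes all knots as in
Corollary~\ref{exact}.
\item[(2)] $n\ge3$, $|a_{ij}|\ge3$ in $C_1$ and $C_{n-1}$, and
$a_{ij}\ne0$ between them. Moreover, if $C_1$ is even then
$|a_{i2}|\ge2$ for all even $i$, and if $C_{n-1}$ is even then
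$|a_{i,n-1}|\ge2$ for all even $i$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) Conditions (i) and (ii) are automatic for $(s,t)=(1,n-1)$. If in
addition $|a_{ij}|\ge3$ in these two columns, there are no loose
strings, and Theorem~\ref{main} becomes \cite[Theorem~1]{Wu} for
$m\ge3$. Wu notes that for this pair the bound $2$ is enough to make
$P$ essential. For knots, some closed essential surface then exists by
\cite[Theorem~2.0.3]{CGLS}. For links this inference fails, as the next
example shows.

(2) The hypothesis of Theorem~\ref{main}(2) cannot be dropped. The
$6$-plat with rows $(2,2)$, $(-1,1,-1)$, $(-2,-2)$ is the Borromean
rings, whose exterior has no closed essential surface \cite{Lo}. Here
$(1,2)$ is a twisted pair, and the middle component consists of four
loose strings.

(3) Three columns do not force an incompressible allowable sphere.
Consider the plat with rows $(1,3,3,3,1)$, $(1,1,3,3,1,1)$,
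$(1,3,3,3,1)$. The four crossings at either end merely cap off the
boxes of $C_2$ and $C_4$. Every allowable sphere has a side containing
at most one box of $C_3$, and that side is a rational tangle, possibly
with local trefoils. Hence $P$ and all its tubings are compressible. By
(2), Corollary~\ref{four} is false for two columns. We do not know
whether three columns force a closed essential surface of some other
kind.

(4) Wu's surgery result \cite[Corollary~2]{Wu} assumes that every
component meets an allowable sphere, which means that neither $C_1$ nor
$C_{n-1}$ is even. The bound $3$ in Theorem~\ref{surgery}(2) cannot be
lowered to $2$. In the plat with rows $(2,2)$, $(0,2,0)$, $(-2,-2)$,
both outer components are isotopic to the vertical circle around the
middle box. The surgeries $+1$ and $-1$ on them cancel, and leave a
trivial knot in $S^3$.

(5) The plan of adding one box at a time, and the parity and
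connectivity arguments in Lemmas~\ref{column} and~\ref{anchor}, come
from \cite{Wu}. Repeated tubing is used in \cite[Chapter~2]{CGLS}, and
the passage from an essential $F$ to Theorem~\ref{surgery}(1) is a form
of an argument of Menasco \cite{Me}. The main new points are
Lemma~\ref{pin}, which lets the induction run while the boundary is
still compressible, and Lemma~\ref{blocks}, which makes the outside of
the strip irrelevant.
\end{remark}

All $3$-manifolds below are compact and orientable, and disks in them
are properly embedded. A surface $G\subset\bdd M$ is
\emph{incompressible} if every simple closed curve in $G$ which bounds
a disk in $M$ also bounds one in $G$. This property passes to the
pieces obtained by cutting $G$ along essential curves, and we use this
without comment. We also use the following observation.
\begin{itemize}
\item[$(*)$] \emph{Let $\Sigma$ be a component of $\bdd M$ of genus at
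least $2$, and $\lambda\subset\Sigma$ a closed $1$-manifold with
$\Sigma-\lambda$ incompressible. Then no disk in $M$ crosses $\lambda$
exactly once.}
\end{itemize}
Indeed, banding two copies of such a disk along $\lambda$ would give a
disk which misses $\lambda$ and cuts a once-punctured torus from
$\Sigma$.

Our tangles lie in balls and may have closed components. If $M$ is the
exterior of a tangle, let $P_M$ be the punctured sphere in $\bdd M$.
The annuli of $\bdd M$ around the strings are the \emph{tubes} of $M$,
and $\Sigma_M$ is the union of $P_M$ and the tubes. Note that meridians
have infinite order in $H_1(M)$. A set of tubes is \emph{binding} if
the complement of their cores in $\Sigma_M$ is incompressible in $M$.
If there is a binding set then $P_M$ is incompressible, and the empty
set is binding exactly when $\Sigma_M$ is incompressible.

Let $R$ be the exterior of the tangle in a box with coefficient
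$a\ne0$. It is a handlebody of genus $2$. The vertical circle $c$
separating the left ends from the right ends divides $P_R$ into two
twice-punctured disks, the \emph{left side} $D$ and the \emph{right
side} $D'$. A rotation of $R$ exchanges them.

\begin{lemma}\label{box}
\begin{itemize}
\item[(i)] $D$ is incompressible in $R$. If $|a|=1$, then $R$ is a
product from $D$ to $D'$.
\item[(ii)] If $|a|\ge2$, then $\bdd R-c$ is incompressible.
\item[(iii)] If $|a|\ge3$, no disk in $R$ meets $D$ in a single
essential arc.
\item[(iv)] If $|a|=2$, every disk which meets $D$ in a single
essential arc meets the core of the right tube. One such disk cuts
$(R,D)$ into $(A\times I,A\times\bdd I)$, where $A$ is an annulus and
$A\times\bdd I$ consists of collars of the two punctures of $D$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i)--(iii) are \cite[Lemma~3]{Wu} and its proof. The disk in the
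last sentence is a bridge disk of the right strand; see the proof of
\cite[Lemma~6]{Wu}. Suppose that $|a|=2$, and that a disk $\Delta$
meets $D$ in a single essential arc and misses the core of the right
tube. Then $\bdd\Delta$ is essential in $\bdd R$, so by (ii) and $(*)$
it meets $c$ at least twice. Hence both ends of the arc are on $c$, and
$\Delta$ misses the left tube. Push $\Delta$ off the right tube. It is
now a disk in the ball which misses the left strand but separates its
ends, and this is absurd.
\end{proof}

By (iv), attaching a box with $|a|=2$ along $D$ amounts to attaching
the solid torus $A\times I$ along collars of the two punctures, and
then a ball along a disk. The last step does not change the manifold,
and we ignore it.

The next lemma is a relative form of a standard one.

\begin{lemma}\label{glue}
Let a properly embedded surface $\Omega$ divide $M$ into $M_1$ and
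$M_2$, which may be disconnected. Let $\Sigma$ be a union of components
of $\bdd M$ containing $\bdd\Omega$, and $\mu$ a closed $1$-manifold in
$\Sigma-\bdd\Omega$. Suppose for $e=1,2$ that $\Omega$ and
$(\Sigma\cap M_e)-\mu$ are incompressible in $M_e$, and that no disk in
$M_e$ missing $\mu$ meets $\Omega$ in a single essential arc. Then
$\Sigma-\mu$ is incompressible in $M$.
\end{lemma}

\begin{proof}
Choose a compressing disk $\Delta$ of $\Sigma-\mu$ meeting $\Omega$ in
as few components as possible. There are no circles, since $\Omega$ is
incompressible. No arc is inessential in $\Omega$, since surgery along
an outermost one would give two disks missing $\mu$, at least one of
them still a compressing disk. So an outermost arc in $\Delta$ would
contradict the last hypothesis. Thus $\Delta$ lies in some $M_e$, which
is also excluded.
\end{proof}

Recall also that gluing irreducible manifolds along incompressible
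surfaces gives an irreducible manifold. We turn to the proof of
Theorem~\ref{main}. The following lemma says that a tube may be dropped
from a binding set as soon as its string enters a box with $|a|\ge2$.

\begin{lemma}\label{pin}
Let $\Sigma$ be a component of $\bdd M$ of genus at least $2$, and
$\lambda=\mu\sqcup\xi$ a union of disjoint essential curves on $\Sigma$
with $\Sigma-\lambda$ incompressible. Form $M^+=M\cup W$ in one of two
ways.
\begin{itemize}
\item[(a)] $W$ is a solid torus attached along a neighborhood of $\xi$,
the curves of $\xi$ are essential on $\bdd W$, and every meridian of
$W$ meets $\xi$ at least twice.
\item[(b)] $W=R$ with $|a|\ge2$, and $D$ is identified with a
subsurface of $\Sigma-\mu$ so that $\bdd D=c\cup\xi$ and $c$ is
essential on $\Sigma$.
\end{itemize}
Let $\Sigma^+$ be the union of the components of $\bdd M^+$ which meet
$W$. Then $\Sigma^+-\mu$ is incompressible in $M^+$. If $M$ is
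irreducible, so is $M^+$.
\end{lemma}

\begin{proof}
In both cases $M\cap W$ is incompressible on both sides, which gives
the last statement. So are the surfaces $(\Sigma^+\cap M)-\mu$ in $M$
and $\Sigma^+\cap W$ in $W$.

In case (a), no disk in $W$ crosses $\xi$ exactly once, and by $(*)$
neither does a disk in $M$ missing $\mu$. So Lemma~\ref{glue} applies.
Case (b) with $|a|=2$ reduces to (a).

Now let $|a|\ge3$, and write $\xi=x\cup y$. Call a disk in $M$
\emph{special} if it misses $\mu$ and meets $D$ in a single essential
arc. If there is no special disk, we are done by
Lemmas~\ref{box}(iii) and~\ref{glue}. The boundary of a special disk is
essential in $\Sigma$, so by $(*)$ it meets $\lambda$ at least twice.
Hence its arc has both ends on $x\cup y$.

Choose a special disk $\Delta$, with arc $\gamma$, such that $\gamma$
joins $x$ to $y$ if this is possible. If it is not, we may assume that
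both ends of $\gamma$ are on $x$. Move a neighborhood of $\Delta$ from
$M$ to $R$. This gives $M^+=M_1\cup_\Omega M_2$, where $M_1$ is $M$ cut
along $\Delta$, and $(M_2,\Omega)\cong(R,D-\Int N(\gamma))$. If
$\gamma$ joins $x$ to $y$, then $\Omega$ is an annulus with core $c$.
Otherwise it consists of two annuli, with cores $c$ and $y$. We check
the hypotheses of Lemma~\ref{glue} for this decomposition.

In $M_2$ they follow from Lemma~\ref{box}(ii) and $(*)$, applied to the
cores of $\Omega$. In $M_1$ the surface $\Omega$ is incompressible
because $D$ is incompressible in $M$. The surface
$(\Sigma^+\cap M_1)-\mu$ is incompressible because it is obtained by
cutting $(\Sigma^+\cap M)-\mu$ along a proper arc. Finally, suppose
that a disk in $M_1$ misses $\mu$ and meets $\Omega$ in one spanning
arc. After an isotopy off the two copies of $\Delta$, it is a special
disk in $M$. Its arc either has an end on $c$, which is impossible, or
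joins $y$ to $x$ while $\gamma$ does not, which contradicts the choice
of $\Delta$.
\end{proof}

\begin{lemma}\label{column}
Let $Y$ be the exterior of a tangle with $2l\ge4$ endpoints. Let
$D_1,\dots,D_l$ be disjoint twice-punctured disks in $P_Y$, and suppose
that their complement $Q$ in $P_Y$ is incompressible in $Y$.
\begin{itemize}
\item[(i)] $\bigcup D_i$ is incompressible, and no disk in $Y$ meets it
in a single essential arc.
\item[(ii)] Attach to each $D_i$ the left side of a box with $|a|\ge2$.
Then the right tubes of the boxes with $|a|=2$ form a binding set of
the resulting tangle exterior.
\end{itemize}
\end{lemma}

\begin{proof}
(i) An essential curve in $D_i$ is parallel to a meridian or to the
curve $c_i=D_i\cap Q$, which is essential in $Q$. So $D_i$ is
incompressible. Suppose that $\bdd\Delta$ consists of an essential arc
in $D_i$ and an arc $\beta$ outside $\bigcup D_j$. If
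$\beta\subset Q$, then $\Delta$ misses the tangle and has an odd number
of endpoints on each side, which is impossible. If $\beta$ is an
inessential arc in a tube, then $\Delta$ is isotopic to a compressing
disk of $D_i$. If $\beta$ spans a tube $\tau$, then $\bdd\Delta$ is a
nonseparating curve in the once-punctured torus $D_i\cup\tau$, so
$c_i$ bounds a disk. These are contradictions too.

(ii) Apply Lemma~\ref{glue} with $\Omega=\bigcup D_i$ and with $\mu$
the cores of the given tubes. Its hypotheses hold in $Y$ by (i), and in
the boxes by Lemma~\ref{box}.
\end{proof}

From now on $B$ is the ball containing everything on the left of the
column $C_s$, and $Y=B\cap E(L)$. The left sides $D_1,\dots,D_k$ of the
boxes of $C_s$ lie in $P_Y$, and $Q$ is their complement.

\begin{lemma}\label{blocks}
Suppose that $(s-1,s)$ is a twisted pair. Then there are disjoint balls
$B_1,\dots,B_h$ in $\Int B$ such that, with $Z_e=B_e\cap E(L)$,
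\begin{itemize}
\item[(i)] the right side of each box of $C_{s-1}$ lies in some
$P_{Z_e}$;
\item[(ii)] the maps $\pi_1(P_{Z_e})\to\pi_1(Z_e)\to\pi_1(Y)$ are
injective, and $\pi_1(Z_e)$ is not cyclic.
\end{itemize}
\end{lemma}

\begin{proof}
We first note that attaching a box with $a\ne0$ to a tangle exterior
$M$ along $D$ induces an injection $\pi_1(M)\to\pi_1(M\cup R)$. If $D$
is incompressible in $M$, this follows from Lemma~\ref{box}(i).
Otherwise $c$ bounds a disk in $M$, and van Kampen's theorem gives
\begin{equation}\label{amalgam}
\pi_1(M\cup R)=\pi_1(M)*_{\mathbb Z}
\bigl(\pi_1(R)/\langle\!\langle c\rangle\!\rangle\bigr).
\end{equation}
Here the second factor is the group of the $(2,a)$ torus link, and
$\mathbb Z$ is generated by a meridian, which has infinite order in
both factors. So both factors inject.

Consider the tangle on the left of $C_{s-1}$, with the $k$ left sides
of that column marked on its boundary sphere. If the complement of the
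marked disks compresses, cut the tangle along a compressing disk. Each
of the two pieces carries at least one marked disk. Repeat until each
piece either has just one marked disk or satisfies the hypothesis of
Lemma~\ref{column}. Now attach to each piece its boxes of $C_{s-1}$.
This gives the balls $B_e$, and (i) holds.

If $B_e$ contains at least two of these boxes, then $P_{Z_e}$ is
incompressible in $Z_e$ by Lemma~\ref{column}(ii), so its nonabelian
fundamental group injects. If $B_e$ contains one, then $P_{Z_e}$ is a
meridional annulus, and by \eqref{amalgam} $\pi_1(Z_e)$ contains the
group of a $(2,a)$ torus link with $|a|\ge2$.

Finally, the exterior of the tangle consisting of $C_{s-1}$ and
everything on its left is a boundary connected sum of the $Z_e$. We
obtain $Y$ from it by attaching $k-1$ boxes with $a\ne0$ and a collar.
By the first paragraph, each $\pi_1(Z_e)$ injects into $\pi_1(Y)$.
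\end{proof}

\begin{lemma}\label{anchor}
Under hypothesis (i) of Theorem~\ref{main}, $Q$ is incompressible in
$Y$.
\end{lemma}

\begin{proof}
Suppose that $\Delta$ is a compressing disk of $Q$. Let
$\gamma_i\subset\bdd B$ be an arc across $D_i$ joining its two
punctures. There are arcs $\gamma_i$ on both sides of $\Delta$. Since
$\Delta$ can be capped off outside $B$, it is enough to find a nonsplit
link in $B-\Delta$ which contains all the $\gamma_i$.

The union of $L\cap B$ and the $\gamma_i$ is $L[0,s]$, so we are done
if this is nonsplit. Otherwise Lemma~\ref{blocks} applies. The disk
$\Delta$ meets the $\pi_1$-injective surfaces $P_{Z_e}$ only in
circles, so we may replace it by a disk with the same boundary which
misses them. It then misses arcs $\gamma'_1,\dots,\gamma'_k$ joining
the punctures across the right sides of the boxes of $C_{s-1}$. The
arcs $\gamma_i$ and $\gamma'_i$, together with the part of $L$ between
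$C_{s-1}$ and $C_s$, form the knot $L[s-1,s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Attach the column $C_s$ to $Y$. By Lemmas~\ref{anchor}
and~\ref{column}, the right tubes of its boxes with $|a|=2$ form a
binding set. We reach $X$ by attaching the remaining boxes one at a
time from left to right, each along its left side. At every stage the
punctured sphere has $2k\ge4$ boundary curves, so $c$ is essential. A
box with $|a|=1$ is a product, and only lengthens two tubes. When
$|a|\ge2$, Lemma~\ref{pin}(b) shows that the members of the binding set
which do not end on $D$ form a binding set of the new exterior; here
$\mu$ is the union of their cores. It follows that the tubes around the
loose strings on the left of $S$ form a binding set of $X$. By
symmetry the same holds for $X'$. In particular $P$ is incompressible.

If $L[0,s]$ is nonsplit then $Y$ is irreducible, and hence so is $X$,
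because all the gluings were along incompressible surfaces. The same
applies to $X'$, and (3) follows.

Now let $G$ be a surface obtained from $P$ by some of the steps of a
tubing. It is connected, has $\chi(G)=2-2k$, and divides $E(L)$ into
two parts $M$ and $M'$. We extend our terminology: the tubes of $M$ are
the annuli of $M\cap\bdd N(L)$, their union with $G$ is a closed
surface $\Sigma_M$ of genus $k$, and binding sets are defined as
before. Suppose that binding sets $\mathcal B$ of $M$ and $\mathcal B'$
of $M'$ are given, and that $\tau$ is a tube of $M$ not in
$\mathcal B$.

Tubing $G$ along $\tau$ moves a collar $\tau\times I$ from $M$ to $M'$.
Up to homeomorphism this changes neither $M$ nor $\Sigma_M$, so
$\mathcal B$ remains binding. On the other side, a solid torus is
attached to $M'$ along collars of the two curves of $\bdd\tau$, each of
which is a longitude of the solid torus. By Lemma~\ref{pin}(a), the
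members of $\mathcal B'$ not adjacent to $\tau$ form a binding set of
the enlarged $M'$. The same holds with $M$ and $M'$ exchanged. If we
can continue in this way until $G$ is closed, then both binding sets
are empty, so $G$ is incompressible. Having genus $k\ge2$, it is then
essential.

In (1), no tube of $X$ is in the binding set, so we may use them all in
turn and obtain $F$. The case of $F'$ is symmetric. In (2), each
component $K$ of $L$ which meets $S$ has a tube $\tau$ in neither
binding set. Use it. If the new surface still meets $\bdd N(K)$, then
$\tau$ and its two neighbors have merged into one tube, which is not in
the new binding set, and we use that tube next. In this way we remove
all boundary curves on $\bdd N(K)$, without affecting the tubes of the
other components. Treating the components one after another proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{four}]
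Let the columns be $C_{s-1},\dots,C_{s+2}$, put $t=s+1$, and let
$S=S(s,\dots,s)$. Theorem~\ref{main} applies, so we may assume that
some component of $L$ is a union of loose strings. Such a component is
also a component of the knot $L[s,s+1]$. It therefore runs through
every box of $C_s$, and all these boxes have $|a|=2$. Thus $X$ is
obtained from $Y$ by attaching $k$ solid tori $A\times I$ along collars
of the $2k$ curves of $\bdd P_Y$.

Let $Z=Z_1$ be as in Lemma~\ref{blocks}. By compressing $P_Y$
repeatedly, cut $Y$ into tangle exteriors $Y_e$ with each $P_{Y_e}$
incompressible. The disks can be chosen to miss the collars, and also
to miss $Z$, since $P_Z$ is $\pi_1$-injective. Cut $X$ along these
disks, and let $N$ be the component containing $Z$. Then $\pi_1(N)$ is
a free factor of $\pi_1(X)$, which injects into $\pi_1(E(L))$ because
$P$ is incompressible.

The collars in $N$ form a surface $\Omega$ separating the $Y_e$ in $N$
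from the solid tori. A closed curve on the boundary of any of these
pieces crosses the cores of the collars an even number of times, so
Lemma~\ref{glue} applies. Hence the component $G$ of $\bdd N$ formed by
the $P_{Y_e}$ and the annuli joining them is incompressible in $N$. It
is not a sphere, as it contains a meridian. Pushed into $\Int N$, it is
therefore a closed incompressible surface in $E(L)$.

It remains to see that neither side of $G$ is $T^2\times I$. One side
contains $P$, and so has nonabelian fundamental group. The other is a
copy of $N$. Each annulus of $\Omega$ has just one boundary curve on
$\bdd N(L)$, and that torus of $\bdd N(L)$ lies in $N$. So the annulus
is nonseparating in $N$, and it defines a surjection
$\pi_1(N)\to\mathbb Z$. The kernel contains the noncyclic group
$\pi_1(Z)$, so $\pi_1(N)\not\cong\mathbb Z^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
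Take $(s,t)=(1,n-1)$. If $|a_{i1}|=2$ and $b_{i'}\ge2$ with
$i'=i\pm1$, then the right strand of the box $(i,1)$ continues into the
box $(i',2)$, which is on the left of $S$ and has $|a|\ge2$. So under
the stated condition no string on the left is loose, and $F$ is
essential by Theorem~\ref{main}(1).

Conversely, suppose that the condition fails at the odd row $i$. Then
$b_i=1$, and both right ends of the box $(i,1)$ run directly to $S$.
Removing this box from $X$ leaves a tangle exterior $M$, and $X$ is
obtained from $M$ by attaching $A\times I$ along collars of two curves
of $\bdd P_M$. An essential curve of $P_M$ is essential in $\Sigma_X$,
so it suffices to compress $P_M$ in $M$.

A horizontal disk through the middle of row $i$ meets the tangle of $M$
only in the first strand. As $m\ge3$, we may assume by symmetry that
$i\ge3$. The part above the disk is a tangle with $i+1\ge4$ endpoints.
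It has no local minima, so its boxes can be untwisted row by row from
below, and it is a trivial tangle. A disk separating one of its strings
from the others can be pushed off the once-punctured horizontal disk,
and is then a compressing disk of $P_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surgery}]
(1) The manifolds $X$ and $X'$ lie in $S^3$ and have connected
boundary, so they are irreducible. We know that $\Sigma_X$ is
incompressible in $X$, and $P$ in $X'$. The other side of $\Sigma_X$ in
$L(r)$ is $X'\cup V$, where the surgery solid torus $V$ is attached
along the $k\ge2$ tubes of $X'$. By Lemma~\ref{pin}(a) it is
irreducible and has incompressible boundary. Hence $L(r)$ is Haken. For
a knot as in Corollary~\ref{exact}, use $S(1,2,1,\dots,2,1)$.

(2) Take $(s,t)=(1,n-1)$. Let $\widehat X$ and $\widehat X'$ be $X$ and
$X'$ with their torus boundary components filled according to $r$. We
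begin with $S=S(1,\dots,1)$. If $C_1$ is not even, then the left tangle
has no closed component. In that case $\widehat X=X$ is irreducible,
and its boundary is incompressible by Lemma~\ref{column}(ii).

Suppose that $C_1$ is even. We claim that $\widehat X$ is irreducible
and that the set of all its tubes is binding. The left tangle has one
closed component. Attach its surgery solid torus $V$ to $Y$ along the
$k$ tubes of $Y$, which are incompressible in both, to get an
irreducible manifold $\widehat Y$. Let $\tau_i$ be the left tube of the
$i$-th box $R_i$ of $C_1$. Then $\widehat X$ is obtained by gluing the
$R_i$ to $\widehat Y$ along the once-punctured tori
$\Omega_i=D_i\cup\tau_i$. We apply Lemma~\ref{glue}, with $\mu$ the
cores of the right tubes.

In $R_i$ the required surfaces are incompressible by
Lemma~\ref{box}(ii). A disk which misses $\mu$ and meets $\Omega_i$ in
a single essential arc can be pushed off the right tube. It then meets
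the right side of $R_i$ in a single arc, which is essential by
Lemma~\ref{box}(ii). This contradicts Lemma~\ref{box}(iii).

In $\widehat Y$, suppose that a disk $\Delta$ compresses $Q$, or meets
$\bigcup\Omega_j$ in a single essential circle or arc, say in
$\Omega_i$. As $k\ge2$, it misses some $\tau_j$. The cores of all the
$\tau_j$ are parallel on $\bdd V$, so $\Delta$ has algebraic
intersection number zero with each of them. Since $\Omega_i$ is a
once-punctured torus, $\bdd\Delta$ can be isotoped off $\tau_i$, and so
into $P_Y$. The tubes of $Y$ are incompressible in $\widehat Y$, so we
may then assume that $\Delta\subset Y$. This contradicts
Lemma~\ref{anchor} or Lemma~\ref{column}(i), and the claim is proved.

Still assuming that $C_1$ is even, attach the boxes $(i,2)$ with $i$
even. They create no closed components, and each of the $k$ strings
enters one of them. By Lemma~\ref{pin}(b), the result is irreducible
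and has incompressible boundary.

Next we show that these two properties, once they hold for a filled
exterior $M$, persist when a further box $R$ is attached. By
Lemmas~\ref{box}(i) and~\ref{pin}(b) we need only consider the case
where a closed component is created, for which we adapt the proof of
\cite[Corollary~2]{Wu}. In this case $a$ is even, and a tube $\tau$ of
$M$ has both ends on $D$. Let $\widehat R$ be $R$ with the surgery
solid torus attached along its left tube. It is irreducible, and
$\bdd\widehat R-c$ is incompressible. Indeed, for an integral slope
$(\widehat R,c)\cong(R,c)$, and for any other slope
Lemma~\ref{pin}(a) applies with $\mu=c$. Now $\widehat R$ is glued to
$M$ along $\Omega=D\cup\tau$. The union $N$ of $\widehat R$ with a
collar $\bdd M\times I$ is cut by the annulus $c\times I$ into a copy
of $\widehat R$ and the product $(\bdd M-\Int\Omega)\times I$. This
annulus joins different components of $\bdd N$, so no disk meets it in
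a single spanning arc. By Lemma~\ref{glue}, $\bdd N$ is incompressible
in $N$. Gluing $N$ to the rest of $M$ therefore gives an irreducible
manifold with incompressible boundary.

Now take $S=S(1,2,1,\dots,2,1)$. We have shown that $\widehat X$ is
irreducible with incompressible boundary. If $n\ge4$, or if $C_{n-1}$
is not even, the same holds for $\widehat X'$ by symmetry. Attach to
$\widehat X'$, one at a time and along its tubes, the surgery solid
tori of the components which meet $S$. Each of them either is attached
along a single longitudinal annulus, which changes nothing, or is
covered by Lemma~\ref{pin}(a). So both sides of $\bdd\widehat X$ in
$L(r)$ are irreducible with incompressible boundary, and $L(r)$ is
Haken.

Up to symmetry, the only case left is $n=3$ with both columns even.
Then $\widehat X'$ is irreducible and $P$ is incompressible in it, by
the claim. Only the middle component $L[1,2]$ meets $S$, so its solid
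torus is attached along all $k\ge2$ tubes of $\widehat X'$, and we
conclude as in (1).
\end{proof}

\end{document}
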